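\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\parskip=\smallskipamount

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\UNil}{UNil}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
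\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\title{On the calculation of ${\rm UNil}_*$ for virtually cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine Cappell's splitting obstruction groups $\UNil_n$, with decoration $\la-\infty\ra$, for every virtually cyclic group $G_0*_FG_1$ mapping onto the infinite dihedral group, every orientation character and every $n$. Each group is $0$, $(\Z/2)^\infty$ or $(\Z/2\oplus\Z/4)^\infty$. Which case occurs is decided by the representations of the finite group $F$ and by finitely many explicit matrices in characteristic 2. In particular we calculate $\UNil_*(\Z[G];\Z[G],\Z[G])$ for every finite group $G$.
\end{abstract}

\section*{Introduction}

The unitary nilpotent groups measure the failure of the Mayer--Vietoris sequence in surgery theory. Cut a closed manifold along a two-sided hypersurface, in such a way that its fundamental group becomes an amalgamated product $V=G_0*_FG_1$. The groups
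$$\UNil_n(V)~=~\UNil_n(\Z[F];\Z[G_0\setminus F],\Z[G_1\setminus F])$$
of Cappell \cite{Ca} contain the obstructions to splitting homotopy equivalences along the hypersurface, and they are direct summands of the Wall groups $L_n(\Z[V])$. The involution is $g\mapsto w(g)g^{-1}$, with $w:V\to\{\pm1\}$ the orientation character.

The basic case has $F$ finite and of index 2 in $G_0$ and $G_1$. These $V$ are the virtually cyclic groups which map onto $D_\infty$. The Farrell--Jones conjecture \cite{FJ} assembles the $L$-theory of any group from that of its virtually cyclic subgroups, and $\UNil_*(V)$ is the part of the latter which does not come from finite groups. As in that conjecture, \emph{all $L$- and $\UNil$-groups have the decoration $\la-\infty\ra$ unless another is shown}. We write $\UNil_n(R)$ for $\UNil_n(R;R,R)$, so that $\UNil_n(\Z[G])=\UNil_n(G\times D_\infty)$. We write $A^\infty$ for a countably infinite direct sum of copies of $A$.

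Farrell \cite{Fa} bounded the exponent of these groups, and Connolly and Ko\'zniewski \cite{CK} calculated $\UNil_2(\Z)$. Connolly and Ranicki \cite{CR} identified $\UNil_*(R)$ with the reduced $L$-groups of $R[x]$, and calculated $\UNil_*(\Z)$ up to an extension in dimension 3. The extension was resolved by Connolly and Davis \cite{CD} and by Banagl and Ranicki \cite{BR}, and \cite{CD} covers all orientation characters of $D_\infty$. For $F\neq1$ the best results known to us are those of Khan \cite{Kh1,Kh2}, for $V=G\times D_\infty$ and $w=1$. He reduced the case of a normal abelian Sylow 2-subgroup to that subgroup, and obtained calculations when it has exponent 2. By way of comparison, the $K$-theoretic Nil groups of finite groups have only recently been shown to have finite exponent \cite{CPT}.

Our first step is to make the residue field algebraically closed. Let $O$ be the union of the finite unramified extensions of the 2-adic integers $\widehat\Z_2$. Let $\Fb=O/2O$, and let $\mu\subset O^\times$ be the group of roots of unity of odd order. Multiplying two bimodules with involution $O\otimes B_0$, $O\otimes B_1$ by $c\in\mu$ induces an automorphism $[c]$ of their $\UNil$-groups.

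\medskip
\noindent{\bf Theorem A.} {\it Let $R$ be a ring with involution which is torsion-free over $\Z$, and let $B_0,B_1$ be bimodules with involution, free as $R$-modules. There are natural decompositions, indexed by the odd integers $m>0$,
$$\UNil_n(R;B_0,B_1)=\bigoplus_m\UNil_n^{(m)},\qquad
\UNil_n(O\otimes R;O\otimes B_0,O\otimes B_1)=\bigoplus_mO\otimes\UNil_n^{(m)},$$
such that $[c]$ is multiplication by $c^m$ on $O\otimes\UNil_n^{(m)}$.}
\medskip

We call $m$ the \emph{weight}. Over $O$ we complete at 2 and obtain an exact sequence
$$0\to\UNil_{2k}\to\bigoplus_S\AS(t_S)\overset{\theta}{\longrightarrow}\bigoplus_\chi W_\chi\to\UNil_{2k-1}\to0~.$$
Here $\AS(t_S)$ is a group of Arf invariants attached to a simple $\Fb[F]$-module $S$, and $W_\chi$ is the reduced Witt group of a skew Tate algebra attached to a character $\chi$ of $F$. In weight $m$ the map $\theta$ is given by a finite matrix of traces $\Theta_m$ (Definition \ref{matrix}), which is periodic in $m$.

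\medskip
\noindent{\bf Theorem B.} {\it Let $V=G_0*_FG_1$ with $F$ finite and of index $2$ in $G_0$ and $G_1$, and let $w$ and $k$ be arbitrary.
\begin{itemize}
\item[\rm(i)] $\UNil_{2k}(V)^{(m)}$ is an $\F_2$-vector space of dimension $\dim\ker\Theta_m$. In particular $\UNil_{2k}(V)$ is $0$ or $(\Z/2)^\infty$.
\item[\rm(ii)] $\UNil_{2k-1}(V)$ is $0$, $(\Z/2)^\infty$ or $(\Z/2\oplus\Z/4)^\infty$. Necessary and sufficient conditions for each case are given in Theorem \ref{main}.
\item[\rm(iii)] If $w=1$ then $\UNil_0(V)=0$ and $\UNil_3(V)\cong(\Z/2\oplus\Z/4)^\infty$.
\end{itemize}}

For $V=G\times D_\infty$ the answer can be stated directly. Let $\Omega$ be the fraction field of the completion of $O$, and let $\epsilon=(-1)^k$. For an irreducible character $\chi$ of $G$ put $K=\Omega(\chi)$, with uniformizer $\pi$. Call $\chi$
\begin{itemize}
\item \emph{orthogonal} if $|G|^{-1}\sum_gw(g)\chi(g^2)=\epsilon$, and then put $\tau=1$;
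\item \emph{unitary} if $w\overline\chi=\tau\chi$ for an automorphism $\tau\neq1$ of $K/\Omega$.
\end{itemize}
In both cases the $K$-representation with character $\chi$ has a nonsingular form, $\epsilon$-hermitian for $\tau$, with $\la gu,gu'\ra=w(g)\la u,u'\ra$. Choose a $G$-lattice $\cL$ contained in its dual $\cL^\vee$, taken with respect to $\Tr_{K/K^\tau}\la~,~\ra$. Let $\cS$ be the $\F_2$-vector space on the self-dual simple $\Fb[G]$-modules. Counting composition factors gives vectors
$$\delta_\chi=[\cL^\vee/\cL]\in\cS\quad(\chi\hbox{ orthogonal or unitary}),\qquad d_\chi=[\cL/\cL\pi]\in\cS\quad(\chi\hbox{ orthogonal}).$$
Let $\Sigma$ be the list of these vectors, using one $\chi$ from each Galois orbit over $\Omega$.

\medskip
\noindent{\bf Theorem C.} {\it For every finite group $G$ and every $w:G\to\{\pm1\}$:
\begin{itemize}
\item[\rm(i)] $\UNil_{2k}(\Z[G])\cong\bigoplus_{m\ {\rm odd}}\cS/{\rm span}(\Sigma)$.
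\item[\rm(ii)] $\UNil_{2k-1}(\Z[G])=0$ if and only if there is no orthogonal character, every unitary character has $\sqrt{-1}\in K\setminus K^\tau$, and $\Sigma$ is linearly independent.
\item[\rm(iii)] $\UNil_{2k-1}(\Z[G])\cong(\Z/2\oplus\Z/4)^\infty$ if and only if, for some orthogonal $\chi$ with $\sqrt{-1}\notin K$, the vector $\delta_\chi$ is in the span of the other members of $\Sigma$.
\item[\rm(iv)] In all other cases $\UNil_{2k-1}(\Z[G])\cong(\Z/2)^\infty$.
\end{itemize}}

For $G=1$ the decoration is immaterial, and we recover $\UNil_*(\Z)$ as an abelian group. For general $V$ we do not treat the decorations $h$ and $s$, which also involve $K$-theoretic Nil groups. Nor do we determine the Verschiebung module structures, as \cite{CD} and \cite{Kh2} do in their cases.

Several of our methods have models elsewhere. Theorem A is an analogue of the Witt vector action on $NK_*$ of Stienstra and Weibel \cite{We}; see also \cite{Gr}. The exact sequence is patterned on those of Wall \cite{Wa6} and Hambleton and Madsen \cite{HM} for finite groups. Our relations among binary forms are variants of those in \cite[\S4]{CD}. The two residues of a form go back to Springer, and the use of self-dual norms to Bruhat and Tits \cite{BT}.

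The paper is arranged as follows. In \S1 we express $\UNil$ as the $L$-theory of a graded ring and prove Theorem A. In \S2 we construct the exact sequence, calculate $\theta$, analyse $W_\chi$ and prove Theorem B. Theorem C is deduced in \S3.

\section{Weights. The proof of Theorem A.}

\subsection{The graded ring $\Lambda$}

Involutions are written $a\mapsto a^*$, and $\epsilon=(-1)^k$. An $\epsilon$-quadratic form is a sesquilinear form $\psi$ modulo those of the shape $\phi-\epsilon\phi^*$. We write $L_*$ for quadratic $L$-groups, and $W(A)$ for the Witt group of nonsingular hermitian forms over $A$. Put
$$\AS(t)~=~t\Fb[t]/\{f^2-f\mid f\in t\Fb[t]\}~=~\bigoplus_{i\ {\rm odd}}\Fb\,t^i~.$$
We use the following known results.
\begin{itemize}
\item[(L1)] A map of rings with involution $A\to B$ gives a Mayer--Vietoris sequence in $L_*$ in two cases (\cite[\S6.3]{Ra}; see \cite[\S2]{Kh1} for the passage to $\la-\infty\ra$). The first is the square formed with $A/I\to B/I$, for a common $*$-invariant ideal $I$. The second is the square formed with $S^{-1}A\to S^{-1}B$, for a multiplicative set $S$ of central hermitian non-zero-divisors with $A/s\cong B/s$ for all $s\in S$.
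\item[(L2)] If $A$ is $I$-adically complete and $I^*=I$ then $L^p_*(A)=L^p_*(A/I)$ \cite{Wa3}.
\item[(L3)] $L_*(A)=L_*^p(A)$ if $K_i(A)=0$ for all $i<0$, for instance if $A$ is regular noetherian. The odd-dimensional groups of a division ring vanish.
\item[(L4)] If $A$ is non-negatively graded and $1/2\in A$ then $L_*(A)=L_*(A_0)$. This follows from Karoubi's homotopy invariance (see \cite[\S2]{Kh1}), using the homotopy $\sum a_n\mapsto\sum a_nT^n$.
\item[(L5)] $L_*(\Fb)=0$ and $L_{2k-1}(\Fb[t])=0$, and the Arf invariant is an isomorphism $L_{2k}(\Fb[t])\cong\AS(t)$ (\cite{CK}, \cite[\S2.5]{CR}, \cite[\S4]{CD}).
\end{itemize}

Given $(R;B_0,B_1)$ let $\Lambda=\bigoplus_{n\geq0}\Lambda_n$ be the tensor algebra with
$$\Lambda_0=Re_0\times Re_1~,\qquad\Lambda_1=B_0\oplus B_1~,\qquad B_0=e_1\Lambda_1e_0~,\quad B_1=e_0\Lambda_1e_1~.$$
The given involutions extend to $\Lambda$ with $e_0^*=e_1$, so that $L_*(\Lambda_0)=0$. A pair of quadratic forms $\mu_0,\mu_1$ with values in $B_0,B_1$, on mutually dual free modules, defines a quadratic form over $\Lambda$
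\begin{equation}\label{unil}
\psi_0+\psi_1~=~\begin{pmatrix}0&1\\0&0\end{pmatrix}+\begin{pmatrix}\mu_0&0\\0&\mu_1\end{pmatrix}.
\end{equation}
It is nonsingular precisely when the pair satisfies Cappell's nilpotency condition. Connolly and Ko\'zniewski \cite{CK} proved that this identifies $\UNil^h_{2k}(R;B_0,B_1)$ naturally with the reduced $L^h_{2k}$-group of $\Lambda$, described there as an additive category ${\mathbb A}_\alpha[x]$. The lower decorations are defined on both sides by Laurent extensions, so
$$\UNil_n(R;B_0,B_1)~=~L_n(\Lambda)\qquad(n\in\Z).$$
Moreover, any element of $L_n(\Lambda)$ becomes the class of a form (\ref{unil}) under the natural split injection $L_n(\Lambda)\to L_{n+j}(\Lambda[\Z^j])$, for $j$ large and $n+j$ even. In \S\ref{pfA} we use this to assume that a given element is such a class.

\subsection{Binary forms}

For hermitian elements $p,q$ of a ring $A$ with $1-pq$ invertible, let $[p,q]\in W(A)$ be the class of $\left(\begin{smallmatrix}p&1\\1&q\end{smallmatrix}\right)$. Note that $[0,q]=0$.

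\begin{lem}\label{symb}
The following identities hold whenever their terms are defined.
\begin{itemize}
\item[\rm(a)] $[p,q]=[q,p]$, and $[c^*pc,q]=[p,cqc^*]$ for a unit $c$.
\item[\rm(b)] $\la h+p\ra-\la h\ra=[p,-h^{-1}]$.
\item[\rm(c)] $[p+p',q]=[p,q]+[p',q(1-pq)^{-1}]$.
\item[\rm(d)] $[a+a^*,q]=[a^*qa,(u^*)^{-1}qu^{-1}]$, where $u=1-a^*q$.
\end{itemize}
\end{lem}
\begin{proof}
Let $e,f$ be the standard basis. For (a) permute or rescale it, for (b) split off the line spanned by $f$, and for (d) use the basis $e-fa$, $fu^{-1}$. For (c) add to the form of $[p+p',q]$ the negative of the form of $[p,q]$, with basis $e',f'$. The vector $f+f'$ spans a sublagrangian. The reduced form has the basis $e+e'$, $(e'q-f')(1-pq)^{-1}$, in which its matrix is that of $[p',q(1-pq)^{-1}]$.
\end{proof}

\subsection{The proof of Theorem A}\label{pfA}

By (L1) and (L4) we have $L_*(\Lambda)=L_*(\widehat\Z_2\otimes\Lambda)$. Below, $C\subseteq C'$ denote unramified extensions of $\widehat\Z_2$ in $O$. The operator $[c]$ is induced by multiplication by $c^n$ in degree $n$.

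\begin{lem}\label{oper}
Let $\xi\in L_{2k}(C\otimes\Lambda)$ be the class of a form {\rm(\ref{unil})}, with image $\xi'\in L_{2k}(C'\otimes\Lambda)$. For large $l$ there are $W(C')$-linear maps
$$\Phi~:~W(C'[T]/T^l)\to L_{2k}(C'\otimes\Lambda)$$
which kill constant forms and send $\la1+T\ra$ to $\xi'$. They commute with trace transfers, and carry the substitution $T\mapsto cT$ to $[c]$. If $\xi'=0$ then $\Phi=0$.
\end{lem}
\begin{proof}
Put $\lambda_i=\psi_i+\epsilon\psi_i^*$. Then $\nu=\lambda_0^{-1}\lambda_1$ is nilpotent and $\nu^*\lambda_0=\lambda_0\nu$. Define $\psi_{2j+i}=(\nu^*)^j\psi_i\nu^j$ for $i=0,1$. Then $\psi_n+\epsilon\psi_n^*=\lambda_0\nu^n$, and $\psi_n=0$ for $n\geq l$, say. For an invertible symmetric matrix $H=\sum H_nT^n$ let $\Phi(H)$ be the class of $\sum H_n\otimes\psi_n$. This form is nonsingular, because its symmetrization is $\lambda_0H(\nu)$.

For any matrix $Y$ over $C'$, the two forms
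$$Y\otimes(\nu^*)^i\psi_n\nu^j+Y^t\otimes(\nu^*)^j\psi_n\nu^i~,\qquad(Y+Y^t)\otimes\psi_{i+n+j}$$
define the same quadratic form as $Y\otimes\lambda_0\nu^{i+n+j}$. Also $(\nu^*)^i\psi_n\nu^i=\psi_{n+2i}$. Hence replacing $H$ by $G^tHG$ changes $\sum H_n\otimes\psi_n$ by the automorphism $G(\nu)$. A zero block of half the size in $H$ gives a lagrangian. So $\Phi$ is well defined, and all the claims but the last are clear.

If $H$ has degree $n\geq2$, add the metabolic form $\left(\begin{smallmatrix}0&1\\1&-H_nT^{n-2}\end{smallmatrix}\right)$, and then add $T$ times the last block of basis vectors to the first. This lowers the degree, so we may assume that $H=H_0(1+fT)$. Then $\Phi(H)$ is the image of $\xi'$ under the ring map $a\mapsto f^n\otimes a$ $(a\in C'\otimes\Lambda_n)$, followed by the Morita equivalence defined by $H_0$. It therefore vanishes if $\xi'$ does.
\end{proof}

\begin{prop}\label{weights}
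$L_n(O\otimes\Lambda)=\bigoplus_{m\ {\rm odd}}U_m$, where $U_m$ is a torsion $O$-module on which $[c]$ acts as $c^m$.
\end{prop}
\begin{proof}
Let $\m_i$ be the kernel of the surjection $\Z[\mu]\to\Fb$, $[c]\mapsto c^i$, so that $\m_{2i}=\m_i$. Suppose $\m_m=\m_{m'}$ with $m,m'$ odd. Then for every $j$ there is an $i$ with $m'\equiv2^im\bmod2^j-1$. Multiplication by $2^i$ rotates the $j$ binary digits, so taking $j$ large gives $m=m'$. Also $\Z[\mu]/\m_m^j\cong O/2^j$ by $[c]\mapsto c^m$, since $\mu$ is a union of groups of odd order. It is therefore enough to show that each element $\xi$ is killed by a product of ideals $\m_i$.

Let $I^r\subseteq W(O[T]/T^l)$ be generated by the $[p,q]$ with $\ord_Tp+\ord_Tq\geq r$. Then $I^{2l}=0$, and $\xi=\Phi[T,-1]\in\Phi(I^1)$ by Lemma \ref{symb}(b). By (a) and (c), $I^r/I^{r+1}$ is generated by the classes $[aT^i,bT^j]$ with $a,b\in O$ and $i+j=r$, and these are additive in $a$ and $b$. By (d) they vanish for $a\in2O$. Every $c\in\mu$ is a square, so (a) gives
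$$[ac^iT^i,bc^jT^j]~=~[ac^rT^i,bT^j]~.$$
Thus $\m_r$ kills $I^r/I^{r+1}$.
\end{proof}

\begin{prop}\label{descent}
$L_n(\widehat\Z_2\otimes\Lambda)$ maps isomorphically onto the Galois invariants of $L_n(O\otimes\Lambda)$.
\end{prop}
\begin{proof}
For injectivity it suffices to consider an extension $C'/C$ of finite degree, either odd or equal to 2. Suppose $\xi'=0$. In odd degree $\xi$ is killed by the trace form. This form has odd rank, so it is a unit of $W(C)$.

In degree 2 choose $\lambda\in C'$ of trace 1. Then $1,\lambda$ is a basis of $C'$, so $z\mapsto(\Tr z,\Tr\lambda z)$ is bijective. Hence we can solve
$$\Nm(u)=1+T~,\qquad\Tr(\lambda u)=1~,\qquad u\in1+TC'[T]/T^l$$
one power of $T$ at a time. The transfer $\tr\la\lambda u\ra$ represents 1 and has determinant $c(1+T)$, where $c\in C^\times$ is the determinant of $\tr\la\lambda\ra$. So it is $\la1\ra+\la c(1+T)\ra$, and Lemma \ref{oper} gives $\la c\ra\xi=\tr\Phi\la\lambda u\ra=0$.

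Now let $\xi$ be invariant, killed by $2^j$, with weights $m_1,\dots,m_s$. Choose $C$ of finite degree, so large that $\xi$ is defined over $C$ and $\Z[\mu\cap C]$ maps onto $(C/2^j)^s$ by $[c]\mapsto(c^{m_i})$. This is possible by the argument with binary digits. Choose $b\in\Z[\mu\cap C]$ whose image has trace $(1,\dots,1)$. Then $\xi$ is the sum of the Galois conjugates of $b\xi$, which is the image of $\tr(b\xi)\in L_n(\widehat\Z_2\otimes\Lambda)$.
\end{proof}

The Galois group acts continuously and semilinearly on each $U_m$. Let $\UNil_n^{(m)}$ be the invariants. Galois descent gives $U_m=O\otimes\UNil_n^{(m)}$, and Theorem A follows. We note for later use that an element fixed by the $n$-th roots of unity $\mu_n\subset\mu$ involves only weights divisible by $n$.

\section{Tate algebras and the proof of Theorem B.}

\subsection{Characters and the matrices $\Theta_m$}\label{data}

Fix $V$, $w$ and $k$ as in Theorem B. From now on $\Lambda$ is the graded ring of
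$$(O[F];O[G_0\setminus F],O[G_1\setminus F])~,$$
and $J$ is the Jacobson radical of $\Lambda_0$. Choose $g_i\in G_i\setminus F$, and put $\gamma=g_1g_0$ and $V^+=F\rtimes\la\gamma\ra$. The elements of $V\setminus V^+$ are called \emph{reflections}.

We embed $\Lambda$ in $M_2(O[V])$, with $e_0,e_1$ the diagonal idempotents. It is the skew polynomial ring over $\Lambda_0$ on $x=\left(\begin{smallmatrix}0&g_1\\g_0&0\end{smallmatrix}\right)$, and
$$\Lambda[x^{-1}]~=~\begin{pmatrix}O[V^+]&O[V\setminus V^+]\\O[V\setminus V^+]&O[V^+]\end{pmatrix}.$$
This ring contains $V$, as diagonal and antidiagonal matrices with equal entries, and $g^*=w(g)g^{-1}$. The part of $e_0\Lambda e_0$ of degree $2n$ is $O[F\gamma^n]$. Choose an even $P>0$ such that $\gamma^P$ is central in $V^+$ and is inverted by $g_0$. Then $X=\gamma^Pe_0+\gamma^{-P}e_1$ is central and hermitian, and $\Lambda$ is free of finite rank over $O[X]$.

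By Lang's theorem the finite extensions of $\Omega$ have cohomological dimension 1, trivial Brauer groups and surjective norm maps \cite[II.3]{Se}. The indecomposable factors $E$ of $\Omega\otimes_O\Lambda$ correspond to the orbits of irreducible characters $\chi$ of $F$ under $V^+$ and the Galois group of $\Omega$. The factor $E$ is $*$-invariant if and only if, for some reflection $g$, the character
\begin{equation}\label{twist}
f\mapsto w(f)\chi(gf^{-1}g^{-1})
\end{equation}
is conjugate to $\chi$ over $\Omega$. We then call $\chi$ \emph{dihedral}. In what follows $\chi$ runs over representatives of the dihedral orbits.

Let $K=\Omega(\chi)$, and let $e\in\Omega[F]e_0$ be a primitive idempotent belonging to $\chi$. Let $d$ be the length of the $\gamma$-orbit of the corresponding simple factor of $\Omega[F]$. Then
$$\Delta~=~eE[x^{-1}]e~=~e\,\Omega[V^+]e~=~K_\beta[y,y^{-1}]$$
is a skew Laurent ring, with $yc=\beta(c)y$ and $\deg y=2d$. The group $e^*E[x^{-1}]e$ is a sum of $K$-lines in odd degrees, one for each coset $Fg$ such that (\ref{twist}) is conjugate to $\chi$. We give a line the type O, S or U according as the involution acts on it by $\epsilon$, by $-\epsilon$, or by neither. Taking the trace of the involution on the $\chi$-part of $\overline\Omega[Fg]$ shows that these cases correspond to the values $1,-1,0$ of the twisted Frobenius--Schur indicator
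$$\epsilon\,|F|^{-1}\sum_{f\in F}w(fg)\chi((fg)^2)~.$$
The map $h\mapsto y^*hy$ carries each line to the next but one, so the types alternate.

\begin{defn}
The \emph{type} of $\chi$ is the unordered pair of types of two adjacent lines. We call $\chi$ \emph{orthogonal} if its type is OO or OU, \emph{unitary} if it is OS or UU, and \emph{symplectic} if it is SS or SU.
\end{defn}

Choose $h\neq0$ with $h^*=\epsilon h$ in a line of type O if there is one, and otherwise in a line of type U. In type SS take $h^*=-\epsilon h$ instead. Give $\Delta$ the involution $z\mapsto h^{-1}z^*h$, which we again denote by $*$. Let $\tau_0$ be its restriction to $K$. Put $\tau_1=\beta\tau_0$, and let $K_0$ be the fixed field of $\tau_0$ and $\tau_1$. Both $\tau_i$ have square 1, and $K/\Omega$ is abelian, so $\beta^2=1$. We have $y^*=-y$ in types OS and SU. In the other types we choose $y$ with $y^*=y$.

Let $v$ be the valuation of $K$, with $v(\pi)=1$ for a uniformizer $\pi$. Define $r\in{\mathbb Q}$ and a valuation of $\Delta$ by
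$$v\Big(\sum c_ny^n\Big)=\min_n\,(v(c_n)+nr)~,\qquad v(e\gamma^P)=0~.$$
Its value group is $\Gamma=\Z+\Z r$. The associated graded ring is $\gr\Delta=\Fb[\bar\pi^{\pm1},\bar y^{\pm1}]$, where a bar denotes the leading term. It is commutative with trivial involution, since $K/\Omega$ is totally ramified of 2-power degree. Its part of valuation 0 is $\Fb[t^{\pm1}]$, with $t$ a monomial of degree $2\ell_\chi$, where $\ell_\chi=d\,[\Gamma:\Z]$.

\begin{defn}
(i) A \emph{level} $j\in\Gamma/2\Gamma=\{0,1\}$ is \emph{essential} if it contains no $v(a)$ with $a\in\Delta$ homogeneous and $a^*=-a\neq0$.\\
(ii) $\chi$ is \emph{small} if it has type UU, $r\in2\Z$, and $K$ contains $\sqrt{-1}$, which is moved by both $\tau_0$ and $\tau_1$.
\end{defn}

The graded right $\Delta$-module $M=E[x^{-1}]e\cong\Omega[V]e$ has finite rank, and $\End_\Delta(M)=E[x^{-1}]$ because $e$ is a full idempotent. The involution of $E[x^{-1}]$ is adjoint to the nonsingular form
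$$\la u,u'\ra~=~h^{-1}u^*u'\in\Delta~.$$
This form is $\epsilon$-hermitian, except in type SS where it is $(-\epsilon)$-hermitian.

Let $\Delta^\circ\supset\p$ be the subsets of $\Delta$ where $v\geq0$ and $v>0$. A \emph{lattice} is a finitely generated graded $\Delta^\circ$-submodule which spans $M$ and is $V$-invariant. One example is $O[V]e\Delta^\circ$. A quotient of two lattices has a finite filtration by $\Lambda$-submodules with subquotients free over $\Fb[t^{\pm1}]$. So each $z\in\Lambda$ has a trace on it, lying in $\Fb[t^{\pm1}]$ and depending only on $z$ modulo $J\Lambda$. Choose a lattice $\cL$ contained in its dual $\cL^\sharp$, and put
\begin{equation}\label{phi}
\varphi_0(z)=\tr(z\mid\cL^\sharp/\cL\p)~,\qquad\varphi_1(z)=\tr(z\mid\cL^\sharp/\cL)~.
\end{equation}

A simple $\Fb[F]$-module $S$ is \emph{dihedral} if some reflection conjugates it to its dual. We let $S$ run over representatives of the dihedral $V^+$-orbits. Let $\ell_S$ be the length of the orbit, and let $e_S\in O[F]e_0$ be a primitive idempotent belonging to $S$. The constructions above apply to $\overline\Lambda=\Lambda/J\Lambda$. They give a module $M_S$ with a nonsingular form over
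$$e_S\overline\Lambda[x^{-1}]e_S~=~\Fb[t_S^{\pm1}]~,\qquad\deg t_S=2\ell_S~.$$
Here the involution is the identity on every $*$-invariant line, since the characteristic is 2.

\begin{defn}\label{matrix}
For $m$ odd put $n=P_2m$, where $P_2$ is the 2-part of $P$. The matrix $\Theta_m$ over $\Fb$ has a column for each $S$ with $\ell_S\mid n$. It has a row for each pair $(\chi,j)$ with $\chi$ not symplectic, $\ell_\chi\mid n$ and $j$ essential. Choose $z_S\in e_SO[F\gamma^n]e_S$ not in $J\Lambda$. The entry is the coefficient of the monomial $\varphi_j(z_S)\in\Fb\,t^{n/\ell_\chi}$.

We write ${\bf1}_\chi$ for the column vector with entry 1 in the rows $(\chi,j)$ and 0 elsewhere.
\end{defn}

All $\ell_S$ and $\ell_\chi$ divide $P$. On $M$ the element $X$ acts as right multiplication by $e\gamma^P$. So replacing $m$ by $m+2P/P_2$ and $z_S$ by $z_SX^2$ multiplies the rows belonging to each $\chi$ by a common nonzero scalar. In the following theorem, therefore, only $m<2P/P_2$ need be examined.

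\begin{thm}\label{main}
\begin{itemize}
\item[\rm(i)] $\UNil_{2k}(V)^{(m)}$ is an $\F_2$-vector space of dimension $\dim\ker\Theta_m$.
\item[\rm(ii)] $\UNil_{2k-1}(V)=0$ if and only if every dihedral character is symplectic or small and every $\Theta_m$ is surjective.
\item[\rm(iii)] $\UNil_{2k-1}(V)\cong(\Z/2\oplus\Z/4)^\infty$ if and only if there is an orthogonal $\chi$ with $\sqrt{-1}\notin K_0$, such that either $r\notin\Z$ or ${\bf1}_\chi\notin{\rm im}\,\Theta_m$ for some $m$.
\item[\rm(iv)] In all other cases $\UNil_{2k-1}(V)\cong(\Z/2)^\infty$.
\end{itemize}
\end{thm}

The proof occupies the next five subsections.

\subsection{The exact sequence}

Define the skew Tate algebra
$$\cD~=~\Big\{\sum_{n\geq0}c_ny^n\ \Big|\ c_n\in K,\ v(c_ny^n)\to\infty\Big\}~=~K_\beta[y]\otimes_{\Omega[X]}\Omega\la X\ra~.$$
By Weierstrass division it is a left and right principal ideal domain. Let $\cQ$ be its division ring of fractions. The map $W(\cD)\to W(\cQ)$ is injective, since a lagrangian over $\cQ$ meets the underlying free $\cD$-module in a lagrangian. Put
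$$W_\chi~=~\ker(W(\cD)\to W(K))~\subseteq~W(\cQ)~.$$
In type SS we use skew-hermitian forms instead. These are alternating forms over a commutative principal ideal domain, so that $W_\chi=0$.

Let $\widehat\Lambda$ be the 2-adic completion of $\Lambda$.

\begin{prop}\label{seq}
Arf invariants identify $L_{2k}(\widehat\Lambda)$ with $\bigoplus_S\AS(t_S)$. There is a $\mu$-equivariant exact sequence
$$0\to L_{2k}(\Lambda)\to\bigoplus_S\AS(t_S)\overset{\theta}{\longrightarrow}\bigoplus_\chi W_\chi\to L_{2k-1}(\Lambda)\to0~,$$
in which the components of $\theta$ are given by tensoring with the modules $M$.
\end{prop}
\begin{proof}
By (L1) and (L4) there is an exact sequence
$$\dots\to L_n(\Lambda)\to L_n(\widehat\Lambda)\to L_n(\widehat\Lambda[1/2])\to L_{n-1}(\Lambda)\to\dots~.$$

\emph{Step 1: $L_*(\widehat\Lambda)=L_*(\overline\Lambda)$.} By (L2) and (L3) it is enough to show that $K_i(\widehat\Lambda)=0$ for $i<0$. Start from the completion of $\Lambda_0$ and pass repeatedly to the left order of the radical. This ends in a hereditary order $\mathfrak M$ \cite[\S39]{Re}, which is normalized by $x$. Let $B$ be the 2-adic completion of $\bigoplus_{n\geq0}{\mathfrak M}x^n$. It is regular noetherian, because the radical of $\mathfrak M$ generates an invertible ideal inside the Jacobson radical of $B$, with regular quotient. For large $j$ the ideal $I=2^jB$ lies in $2\widehat\Lambda$. Both $\widehat\Lambda/I$ and $B/I$ are nilpotent extensions of regular noetherian rings, and $K_0(B)\to K_0(B/I)$ is onto. The claim follows from the Mayer--Vietoris sequence of lower $K$-theory \cite[XII]{Ba}.

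\emph{Step 2: Morita reduction.} The ring $\widehat\Lambda[1/2]$ is the product of the rings $\widehat E=E\otimes_{\Omega[X]}\Omega\la X\ra$. Pairs of factors interchanged by the involution contribute nothing, so let $E$ be $*$-invariant. As $\deg h$ is odd, we can define an integer $i_0$ by $2i_0+2d-1=\deg h$. The submodule $M'=\bigoplus_{i\geq i_0}M_i$ is free over $K_\beta[y]$, generated in degrees $i_0,\dots,i_0+2d-1$. The form pairs these degrees perfectly, so it is nonsingular on $M'$.

Thus $E'=\End(M')$ is a $*$-invariant ring containing $E$. It lies in degrees $>-2d$, so $XE'$ is a common ideal of $E$ and $E'$, in positive degrees. By (L2) and Morita equivalence, $L_*(E/XE')=L_*(E_0)=0$ and $L_*(E'/XE')$ is the $L$-theory of $K$. Now apply (L1) to $\widehat E\subseteq\widehat E'$. Tensoring with $M'$ identifies the $L$-groups of $\widehat E$ with the reduced $L$-groups of $\cD$, with an even shift of dimension. In particular $L_{2k}(\widehat E)=W_\chi$. Multiplication by $c^i$ on $M_i$ changes the form only by the automorphism $[c]$ and the square $c^{\deg h}$, so the identification is $\mu$-equivariant.

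The same argument without completion, together with (L5), gives $L_{2k}(\overline\Lambda)=\bigoplus_S\AS(t_S)$ and $L_{2k-1}(\overline\Lambda)=0$.

\emph{Step 3: $L_{\rm odd}(\cD)=0$.} Apply (L1) to $K_\beta[y]\to\cD$ and the set of monic polynomials in $X$ with integral coefficients. By Weierstrass preparation, inverting these in $\cD$ gives $\cQ$. The odd-dimensional groups of $K_\beta[y]$ and $\cQ$ vanish by (L3) and (L4), and hence so do those of $\cD$.
\end{proof}

\subsection{Tame classes}

In this subsection and the next, $\chi$ is not of type SS. For $a\in\cD[y^{-1}]$ let $\ord a$ be the lowest degree occurring in $a$. Note that $v(a+a^*)>v(a)$. If $v(a)+v(b)\geq0$ and $\ord a+\ord b>0$, put
$$\{a,b\}~=~[a+a^*,b+b^*]\in W(\cQ)~.$$

\begin{prop}\label{tame}
There are homomorphisms $\iota_j:\AS(t)\to W_\chi$ $(j\in\Gamma/2\Gamma)$ such that
$$\{a,b\}=\begin{cases}0&\hbox{if }v(a)+v(b)>0,\\ \iota_j(\bar a\bar b)&\hbox{if }v(a)=-v(b)\in j.\end{cases}$$
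If $j$ is not essential then $\iota_j=0$. The sum of the $\iota_j$ over the essential levels is injective.
\end{prop}
\begin{proof}
Put $p=a+a^*$ and $q=b+b^*$. If $v(a)+v(b)>0$ then iteration solves $c=a+c^*bc$, and the vector $e-fc$ is isotropic. So $\{a,b\}=0$.

In general put $u=1-pq$ and $b'=(u^*)^{-1}(b-qaq)u^{-1}$. Then $b'$ has the same leading term as $b$, and $b'+b'^*=qu^{-1}$. Lemma \ref{symb}(c) gives $\{a+a',b\}=\{a,b\}+\{a',b'\}$. By this formula and symmetry, $\{a,b\}$ depends only on $\bar a$ and $\bar b$, and is additive in each.

For monomials write $\{a,b\}=\sigma(\bar a,z)$, where $z=\bar a\bar b=\lambda t^n$. Parts (a) and (d) of Lemma \ref{symb} give
$$\sigma(\bar a,z)~=~\sigma(\bar a\bar c^2,z)~=~\sigma(\bar az,z)~=~\sigma(\bar az,z^2)$$
for every monomial $\bar c$. The monomials of level $j$ form two classes modulo squares, which differ by $t$. So $\sigma(\bar a,z)$ depends only on $j$ and $z$: for $n$ odd use the first two relations, and for $n$ even use the third and induction. The third relation now shows that $\iota_j$ is defined on $\AS(t)$. By the first we may take $a\in K\cup Ky$. The form is then nonsingular over $\cD$ and hyperbolic modulo $y$, so it lies in $W_\chi$. If $j$ is not essential we may take $a^*=-a$, and then $p=0$.

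Finally let $v(a)=-v(b)\in j$, with $\bar a\bar b\neq0$ in $\AS(t)$. The equation $\zeta^2+\zeta=\bar a\bar b$ has no solution in $\Fb(t)$. Hence the leading terms in
$$Q(u_1,u_2)~=~u_1^*au_1+u_1^*u_2+u_2^*bu_2\qquad((u_1,u_2)\in\cQ^2\setminus0)$$
do not cancel, and $v(Q)\in j$. For a sum of such planes with distinct essential levels, each value $Q(u)$ with $u\neq0$ is therefore nonzero and of essential level. If $u$ were isotropic then $Q(u)$ would be skew. Clearing a central hermitian square denominator and taking a homogeneous term of least valuation would give a homogeneous skew element of essential level. So the sum is anisotropic.
\end{proof}

We write $T_\chi\subseteq W_\chi$ for the sum of the images of $\iota_0$ and $\iota_1$, and call its elements \emph{tame}.

\subsection{The calculation of $\theta$}

For use in \S\ref{oriented} we allow more general modules $M$.

\begin{prop}\label{trace}
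Let $M$ be a graded $(\Lambda[x^{-1}],\Delta)$-bimodule of finite rank over $\Delta$ which has a lattice. Suppose that $M$ has a nonsingular homogeneous $\epsilon$-hermitian form with $\la au,u'\ra=\la u,a^*u'\ra$ for $a\in\Lambda$. Define $\varphi_0,\varphi_1$ by {\rm(\ref{phi})}. Let $z\in e_SO[F\gamma^n]e_S$ with $n$ a positive multiple of $\ell_S$, and let $\xi\in L_{2k}(\widehat\Lambda)$ be the class with Arf invariant $z\in\AS(t_S)$. Then
$$\xi\otimes M~=~\iota_0\varphi_0(z)+\iota_1\varphi_1(z)\in W(\cQ)~.$$
\end{prop}
\begin{proof}
\emph{Step 1: a representative of $\xi$.} The group $e_S^*\overline\Lambda[x^{-1}]e_S$ is a sum of lines whose degrees form one odd class modulo $2\ell_S$. So there are homogeneous elements $a\in e_S^*\Lambda e_S$ and $b\in e_S\Lambda e_S^*$ of positive degree with $ba\equiv z\bmod J\Lambda$. We have $a+\epsilon a^*$, $b+\epsilon b^*\in J\Lambda$. The form $\left(\begin{smallmatrix}a&1\\0&b\end{smallmatrix}\right)$ on $e_S\widehat\Lambda\oplus e_S^*\widehat\Lambda$ is therefore nonsingular. Its Arf invariant is $ba$, so it represents $\xi$.

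Since $z^*\equiv ab$, the element $z$ has the same trace on a module and on its dual. If $\cL'\subseteq\cL$ then $\cL'^\sharp/\cL^\sharp$ is dual to $\cL/\cL'$, and the two traces cancel in characteristic 2. So $\varphi_j(z)$ does not depend on the lattice.

\emph{Step 2: a self-dual norm.} A \emph{norm} on $M$ is a function
$$\omega\Big(\sum u_ic_i\Big)=\min_i\,(s_i+v(c_i))$$
given by a homogeneous basis $u_i$, said to be adapted to $\omega$, and real numbers $s_i$. It amounts to ultrametric norms on the $K$-spaces $M_0,\dots,M_{2d-1}$. Any two norms have a common adapted basis \cite{BT}, and averaging the $s_i$ defines their midpoint. We claim that there are a self-dual norm $\omega$ and $\kappa>0$ with
\begin{equation}\label{norm}
\omega(cu)\geq\omega(u)\quad(c\in\Lambda[x^{-1}])~,\qquad\omega(cu)\geq\omega(u)+\kappa\quad(c\in J)~.
\end{equation}
A lattice gives a norm $\omega_0$ with the first property. A power of $J$ lies in $2\Lambda_0$, so for small $\kappa$ the formula
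$$\omega_1(u)=\inf\{\omega_0(cu)-i\kappa\mid i\geq0,\ c\in J^i\}$$
defines a norm with both properties. Its dual $u\mapsto\inf_{u'}(v\la u,u'\ra-\omega_1(u'))$ has them too. In a fixed basis (\ref{norm}) is a system of linear inequalities in the $s_i$, so it holds for the midpoint $\omega$ of $\omega_1$ and its dual. Duality preserves midpoints, so $\omega$ is self-dual.

\emph{Step 3: splitting into planes.} Choose an adapted basis $u_i$ of $e_SM$, with $\omega(u_i)=s_i$. The dual basis $u_i'$ of $e_S^*M$ is adapted, with $\omega(u_i')=-s_i$. In these bases $\xi\otimes M$ is the quadratic form
$$\begin{pmatrix}(a_{ij})&1\\0&(b_{ij})\end{pmatrix},\qquad a_{ij}=\la u_i,au_j\ra~,\quad b_{ij}=\la u_i',bu_j'\ra~.$$
Shift the grading of $M$ by a half-integer or integer, so that its form has degree 0. Call an entry in position $(u,u')$ \emph{negligible} if it has $v>\omega(u)+\omega(u')$ and $\ord>\deg u+\deg u'$. By (\ref{norm}) we have $v(a_{ij})\geq s_i+s_j$ and $v(b_{ij})\geq-s_i-s_j$, while $a_{ij}+a_{ji}^*$ and $b_{ij}+b_{ji}^*$ are negligible.

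Replace $(a_{ij})$ and $(b_{ij})$ by the upper triangular matrices which define the same quadratic form. Their off-diagonal entries are negligible, and the associated hermitian matrix is hyperbolic up to negligible entries. The Gram--Schmidt process now splits off the planes $(u_i,u_i')$ one at a time. It changes each basis vector only by terms of greater norm and greater degree. Hence $\xi\otimes M=\sum\{a_i,b_i\}$, with $a_i-a_{ii}$ and $b_i-b_{ii}$ negligible. By Proposition \ref{tame}
\begin{equation}\label{planes}
\xi\otimes M~=~\sum_{2s_i\in\Gamma}\iota_{2s_i}(\tilde a_{ii}\tilde b_{ii})~,
\end{equation}
where $\tilde a_{ij},\tilde b_{ij}\in\gr\Delta$ are the components in valuations $s_i+s_j$ and $-s_i-s_j$.

\emph{Step 4: traces.} Put $\gr_sM=\{\omega\geq s\}/\{\omega>s\}$. The matrices $(\tilde a_{ij})$ and $(\tilde b_{ij})$ are symmetric, and the characteristic is 2. So for $2s\in\Gamma$
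$$\tr(z\mid\gr_sM)~=~\sum_{s_i,s_j\in s+\Gamma}\tilde b_{ji}\tilde a_{ij}~=~\sum_{s_i\in s+\Gamma}\tilde a_{ii}\tilde b_{ii}~.$$
Let $\rho>0$ generate $\Gamma$, and take $\cL=\{\omega\geq0\}$. Then $\cL^\sharp=\{\omega>-\rho\}$ and $\cL\p=\{\omega\geq\rho\}$. The trace of $z$ on $\gr_sM$ is unchanged by $s\mapsto s+\rho$, and also by $s\mapsto-s$ because of duality. Cancelling in pairs leaves
$$\varphi_0(z)=\tr(z\mid\gr_0M)~,\qquad\varphi_1(z)=\tr(z\mid\gr_{-\rho/2}M)~.$$
Together with (\ref{planes}) this proves the proposition.
\end{proof}

Let $t$ have degree $2\ell$ with $\ell\mid P$, and let $n=P_2m$. The part of $\AS(t)$ of weight $m$ is the line $\Fb\,t^{n/\ell}$ if $\ell\mid n$, and is zero otherwise. We shall see in Proposition \ref{local} that $W_\chi=0$ for symplectic $\chi$. Propositions \ref{tame} and \ref{trace} therefore give:

\begin{cor}\label{theta}
$\theta$ takes values in $\bigoplus_\chi T_\chi$, and in weight $m$ it is the linear map with matrix $\Theta_m$.\qed
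\end{cor}

\subsection{The groups $W_\chi$}

Again exclude type SS. Let $Z$ be the centre of $\cD$. Its hermitian elements form a Tate algebra $Z_0=K_0\la s\ra$, where $s=y$ if $\beta=1$ and $y^*=y$, and $s=y^2$ otherwise. The ring $\cQ$ is a field if $\beta=1$ and a quaternion algebra otherwise. Its involution is orthogonal, unitary or symplectic according as $\chi$ is.

Let $\cF$ be the algebraic closure of $K_0(s)$ in the fraction field of $Z_0$. It has cohomological dimension at most 2. Let $\cF'$ be the maximal unramified extension of the completion of that fraction field at $v$. We use $\cF$ to prove that classes vanish, and $\cF'$ to prove that they are not tame.

Sufficiently close nonsingular hermitian matrices over $\cD$ are congruent, by the binomial series. So every $\xi\in W_\chi$ is the class of $H\oplus-H(0)$, with $H$ polynomial in $y$ and invertible over $\cD$. This form has even rank and is defined over $\Delta\otimes_{K_0[s^{\pm1}]}\cF$. Its discriminant is
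$$f~=~\Nrd H/\Nrd H(0)\in1+sK_0[s]~,$$
and $v(f-1)>0$ because $f$ is a unit of $Z_0$. We use the classification theorem of Bayer-Fluckiger and Parimala \cite[\S4]{BP}:

\begin{itemize}
\item[(BP)] Over a field of characteristic 0 and cohomological dimension $\leq2$, a hermitian form of even rank over a division algebra with involution is hyperbolic in the following cases: the involution is symplectic; it is unitary and the discriminant is a norm from the centre; it is orthogonal and the discriminant and Clifford invariant are trivial.
\end{itemize}

The Clifford invariant lies in the Brauer group modulo the class of the algebra. If $\xi$ has discriminant $f$ then $\la1,-c\ra\xi$ has trivial discriminant, and its Clifford invariant is the quaternion symbol $(c,f)$. This reduces to the formula for quadratic forms on passing to a generic splitting field.

We need four preliminary observations.

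A) \emph{Tame classes become hyperbolic over $\cF'$.} The fourth power of a monomial in $\gr\Delta$ is the leading term of a central hermitian element. So $T_\chi$ is generated by classes $\{a,z(a^*)^{-1}\}$, with $a$ a monomial, $z\in Z_0$ and $v(z)=0$. In the notation of Proposition \ref{tame} we have $Q(1,a\zeta)=a(1+\zeta+z\zeta^2)$ for $\zeta\in\cF'$, and this vanishes for a suitable $\zeta$.

B) \emph{Let $K'\subset\Omega(\zeta_{2^\infty})$ be a finite extension of $\Omega$, with a uniformizer $\varpi$ and an automorphism $\tau$ of order $2$ over $\Omega$. Then
$$2v(\varpi)\leq v(\tau\varpi-\varpi)\leq v(2\varpi)~,$$
with equality on the left if and only if $\sqrt{-1}\in K'$ is moved by $\tau$.} Indeed, suppose that $K'=\Omega(\zeta)$ with $\zeta$ of 2-power order. Then we may take $\varpi=1-\zeta$, and $\tau\zeta$ is $\zeta^{-1}$, $-\zeta^{-1}$ or $-\zeta$. Otherwise $K'$ is generated by a uniformizer $\varpi=\zeta\pm\zeta^{-1}$ with $\tau\varpi=-\varpi$. The claim follows in each case by inspection. When equality holds on the left, $\Tr\varpi$ and $\Nm\varpi$ are both uniformizers of the fixed field. After rescaling $\varpi$ we then have
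\begin{equation}\label{varpi}
\Tr\varpi~=~\Nm\varpi~=~\pi_0~.
\end{equation}

C) Let $B$ be one of the following rings with involution: $Z_0$; the centre $Z$, for unitary $\chi$; or $Z_0[\sqrt{-1}]$ with conjugation, when $\sqrt{-1}\notin K_0$. Put $b=v(2)$ if the involution fixes the constant field of $B$. Otherwise put $b=v(\varpi^*-\varpi)-v(\varpi)$, with $\varpi$ a uniformizer of that field. \emph{If $f\in Z_0$ satisfies $0<v(f-1)<2b$ and the leading term of $f-1$ is not a square in $\gr B$, then $f\neq gg^*$ for all $g\in B\otimes_{Z_0}\cF'$.}

To see this, note that if $B\neq Z_0$ then $B$ has the basis $1,\varpi$, where $\varpi=y$ in type OS. The leading term $\bar\varpi$ is purely inseparable of degree 2 over $\gr Z_0$, whereas $\gr\cF'$ is separable. Hence $v(u_0+u_1\varpi)=\min(v(u_0),v(u_1\varpi))$ for $u_i\in\cF'$. It follows in all cases that $v(u+u^*)\geq v(u)+b$. If $f=gg^*$ then $g=1+u$ with $v(u)>0$, and $f-1=u+u^*+uu^*$. If $v(u)\geq b$ then $v(f-1)\geq2b$. If $v(u)<b$ then $f-1$ has leading term $\bar u^2$. But an element of the normal domain $\gr B$ which becomes a square in a separable extension is already a square.

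D) \emph{Let $\chi$ be orthogonal and $n$ odd. Every $f=1+c_1s^n+c_2s^{2n}\in K_0[s]$ with $v(f-1)>0$ is the discriminant of a class $\xi_f\in W_\chi$ fixed by $\mu_n$.} In type OO take $H=f$. In type OU choose $c,c'\in K$ with $\Nm c=c_2$ and $\Nm(c')^{-1}=\Tr c-c_1$, and take
$$H=c'(1+cs^n)+y^n~,\qquad\Nrd H=\Nm(c')f~.$$
If $\Tr c=c_1$ take $H=1+cs^n$ instead.

Call a subset of $W_\chi$ \emph{ample} if it contains an element fixed by $\mu_n$ for infinitely many odd $n$.

\begin{prop}\label{local}
\begin{itemize}
\item[\rm(i)] $W_\chi=0$ if $\chi$ is symplectic, and $W_\chi=T_\chi$ if $\chi$ is small. In all other cases $W_\chi\setminus T_\chi$ is ample.
\item[\rm(ii)] $4W_\chi=0$. Moreover $2W_\chi=0$ unless $\chi$ is orthogonal and $\sqrt{-1}\notin K_0$.
\end{itemize}
For orthogonal $\chi$ with $\sqrt{-1}\notin K_0$ we have in addition:
\begin{itemize}
\item[\rm(iii)] If $r\in\Z$ then $2W_\chi$ is the image of $\iota_0+\iota_1:\AS(t)\to T_\chi$.
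\item[\rm(iv)] If $r\notin\Z$ then $2W_\chi\setminus T_\chi$ is ample.
\item[\rm(v)] The set of $\xi\notin T_\chi+2W_\chi$ with $2\xi=0$ is ample.
\end{itemize}
\end{prop}
\begin{proof}
Throughout, $\pi_0$ is a uniformizer of $K_0$, and $n>0$ runs over the integers congruent to 1 modulo $2[\Gamma:\Z]$.

(i) The symplectic case follows from (BP).

Let $\chi$ be small. Then $v(s)\in v(K_0^\times)$, so we may rescale $s$ to have $v(s)=0$. By B) the extension $K^\beta/K_0$ has a uniformizer satisfying (\ref{varpi}). Each discriminant is $f=1+\pi_0z$ with $v(z)\geq0$, and the reduction of $z$ in $\AS(\bar s)$ is additive for orthogonal sums. If it vanishes, Hensel's lemma gives $u\in\cF$ with $u+u^2=z$. Then $f=\Nm(1+\varpi u)$, and $\xi=0$ by (BP). So $W_\chi$ is a $\mu$-equivariant subquotient of $\AS(\bar s)$. On the other hand, hermitian monomials have even valuation. So do skew monomials, being $\sqrt{-1}$ times hermitian ones. Thus level 1 is essential, and $T_\chi$ contains a copy of $\AS(t)$. In each weight $\AS(t)$ and $\AS(\bar s)$ have the same finite dimension, so $W_\chi=T_\chi$.

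In the remaining cases it suffices, by A) and C), to find classes fixed by $\mu_n$ whose discriminants satisfy the hypotheses of C) for $B=Z$.
\begin{itemize}
\item If $\chi$ is orthogonal take $\xi_f$, with $f=1+cs^n$ and $0<v(cs^n)\leq v(\pi_0)<2v(2)$.
\item In type OS take $[p,q]$, with $q=y^{2n[\Gamma:\Z]}$, $p\in K$ and $v(pq)=1$. Its discriminant is $1-pq$, and $v(p)$ is odd.
\item In type UU take $[p,y^n]$, with $p=p^*\in K$ and $0<v(py^n)\leq2$. Its discriminant is $1-cs^n$ with $c=\Nm_{K/K^\beta}(p)$. For a uniformizer $\varpi$ of $K^\beta$ we have
$$v(cs^n)~=~v(\varpi)\,v(py^n)~\leq~2v(\varpi)~\leq~2b~.$$
The first inequality is strict unless $r\in2\Z$. By B) the second is strict unless both $\tau_i$ move $\sqrt{-1}$. So one is strict, as $\chi$ is not small.
\end{itemize}

(ii) If $\xi$ has discriminant $f$ then $2\xi$ has discriminant $f^2$. In the orthogonal case it has Clifford invariant $(-1,f)$. Apply (BP).

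For the rest of the proof choose a uniformizer $\varpi$ of $K_0(\sqrt{-1})$ satisfying (\ref{varpi}). The discriminant of its minimal polynomial shows that $-1$ and $1-4/\pi_0$ agree modulo squares.

(iii) Rescale $s$ to have $v(s)=0$. Write the discriminant of $\xi$ as $f=1-\pi_0z$, with $v(z)\geq0$. Since $(1-a)+a(1-a')=1-aa'$, quaternion symbols satisfy
$$(1-a,1-a')~=~(1-aa',-a(1-a)(1-a'))~.$$
Taking $a=4/\pi_0$ and $a'=\pi_0z$ gives $(-1,f)=(1-4z,\pi_0g)$, with $g\in K_0[s]$ and $v(g-1)>0$. Any such $g$ is of the form $1+u+zu^2$ with $u\in\cF$, and so is a norm from $\cF(\sqrt{1-4z})$. Every unit of $K_0$ is a square times such a $g$. Hence $(-1,f)=(1-4z,\pi_0')$ for every uniformizer $\pi_0'$ of $K_0$.

The discriminant of $\la1,-\pi\ra$ is a uniformizer of $K_0$. By (BP), Lemma \ref{symb}(b) and Proposition \ref{tame},
$$2\xi~=~\la1,-(1-4z)\ra\la1,-\pi\ra~=~\sum_{c=1,\pi}\{-2cz,-1/(2c)\}~=~\iota_0(\tilde z)+\iota_1(\tilde z)~,$$
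where $\tilde z$ is the reduction of $z$. By D) every odd monomial in $\bar s$ occurs as $\tilde z$. These monomials generate $\AS(t)$, since $\bar s$ is a scalar multiple of $t$ or $t^2$.

(iv) Here we can choose $c\in K_0$ with $0<v(cs^n)<v(\pi_0)$. Put $f=1+cs^n$ and $f'=1+\zeta cs^n$, with $1\neq\zeta\in\mu$. Apply C) with $B=Z_0[\sqrt{-1}]$, for which $2b=v(\pi_0)$. None of $f$, $f'$, $ff'$ is a norm from $\cF'(\sqrt{-1})$. So $(-1,f)$ and $(-1,f')$ are distinct and nonzero over $\cF'$, and one of them differs from the class of $\cQ$. By A), either $2\xi_f$ or $2\xi_{f'}$ is not tame.

(v) Choose $c\in K_0$ with $0<v(\varpi cs^n)\leq v(\pi_0)$, and put
$$f~=~\Nm(1+\varpi cs^n)~=~1+\pi_0cs^n+\pi_0c^2s^{2n}~.$$
Then $(-1,f)=0$, so $2\xi_f=0$ by (BP). Neither monomial of $f-1$ gives a square in $\gr Z_0$, and $0<v(f-1)\leq\frac32v(\pi_0)<2v(2)$. By C), $f$ is not a square in $\cF'$. By A), all elements of $T_\chi+2W_\chi$ have trivial discriminant over $\cF'$.
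\end{proof}

\subsection{The calculation of $\UNil_n(V)$ for all $n$}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Theorem A, Proposition \ref{seq} and Corollary \ref{theta}. For $U=L_{2k-1}(\Lambda)$ the last two give an exact sequence
$$0\to\bigoplus_m\coker\Theta_m\to U\to\bigoplus_\chi W_\chi/T_\chi\to0~.$$
Call a subquotient of $U$ \emph{unbounded} if it is nonzero in infinitely many weights. This holds if it has nonzero elements fixed by $\mu_n$ for infinitely many $n$. Proposition \ref{local} and the periodicity of $\Theta_m$ now give the following.
\begin{itemize}
\item $U=0$ under the conditions of (ii), and $U$ is unbounded otherwise.
\item $4U=0$. The subgroup $2U$ is unbounded under the conditions of (iii), and is zero otherwise. Here we use that the image of $\iota_0+\iota_1$ in weight $m$ is spanned by ${\bf1}_\chi$.
\item Under the conditions of (iii), $\ker(2:U\to U)/2U$ is unbounded.
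\end{itemize}
Since $O$ is faithfully flat over $\widehat\Z_2$, Theorem A gives the same statements for the countable group $A=\UNil_{2k-1}(V)$. An abelian group $A$ with $4A=0$ is a direct sum of $\dim2A$ copies of $\Z/4$ and $\dim(\ker(2)/2A)$ copies of $\Z/2$. This proves (ii)--(iv).
\end{proof}

Parts (i) and (ii) of Theorem B follow.

\subsection{The oriented case}\label{oriented}

Now let $w=1$ and $k=0$. The trivial character has type OO, with $K=\Omega$, $r=0$ and both levels essential. Its module $M_{\rm triv}=\Omega[D_\infty]$ has a self-dual lattice, so its row of level 1 is zero. Theorem \ref{main}(iii) gives $\UNil_3(V)\cong(\Z/2\oplus\Z/4)^\infty$.

For $\UNil_0(V)$ we use a version of Brauer's induction argument.

\begin{lem}\label{brauer}
Let $G$ be a finite group. The trace function of a self-dual $\Fb[G]$-module is an $\Fb$-linear combination of reductions of characters of orthogonal representations over $\Omega$.
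\end{lem}
\begin{proof}
All these functions are determined by their values on elements of odd order, and are invariant under conjugation and inversion. So it is enough to produce, for each $g$ of odd order, a combination which among elements of odd order is nonzero exactly on the conjugates of $g^{\pm1}$.

Let $C$ be the stabilizer of $\{g,g^{-1}\}$, and let $D$ be a Sylow 2-subgroup of $C$. For $g=1$ use the permutation representation on $G/D$. For $g\neq1$ and a linear character $\lambda$ of $\la g\ra$, extend the hyperbolic plane $\lambda\oplus\lambda^{-1}$ to an orthogonal representation $Y_\lambda$ of $\la g\ra D$, in which the elements of $D$ inverting $g$ interchange the two lines. On elements of odd order, the character of $\sum_\lambda\lambda(g)^{-1}{\rm Ind}^GY_\lambda$ is the odd number $[C:D]$ at the conjugates of $g^{\pm1}$, and is zero elsewhere.
\end{proof}

Let $\xi\in L_0(\Lambda)$ have weight $m$. Its Arf invariant is $z=\sum\lambda_Sz_S$, with $\lambda_S\in\Fb$ and $z_S\in O[F\gamma^n]$ as in Definition \ref{matrix}. Let $Y$ be an orthogonal representation of $V$ over $\Omega$ with finite image. Apply Proposition \ref{trace} to $M=Y\otimes M_{\rm triv}$, with the diagonal action of $V$. The class $\xi\otimes M$ vanishes, since it factors through $L_0(\Lambda[1/2])=0$. Both levels are essential, so $\varphi_0(z)=\varphi_1(z)=0$. Their sum is the reduction of $\tr(z\mid Y)$ times $t^n$. By Lemma \ref{brauer}, the element $z\in\Fb[V]$ therefore has trace zero on every finite-dimensional self-dual $\Fb[V]$-module, as every such module has finite image.

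For $\zeta\in\Fb^\times$ the module $M_S/(t_S-\zeta)$ is self-dual. The element $z\in\Fb[V]$ acts with degree $2n$ on $e_0M_S$ and with degree $-2n$ on $e_1M_S$. Its trace is thus
$$\lambda_Sc\,\zeta^{n/\ell_S}+c'\zeta^{-n/\ell_S}~,$$
with $c\neq0$ and $c'$ independent of $\zeta$. This vanishes for all $\zeta$, so $\lambda_S=0$. Hence $\xi=0$ by Proposition \ref{seq}, and $\UNil_0(V)=0$ by Theorem A. The proof of Theorem B is complete.

\section{Finite groups and the proof of Theorem C.}

Take $F=G$ and $V=G\times D_\infty$, with $w$ trivial on $D_\infty$. For every dihedral $\chi$ we may take $y=e\gamma$. Then $\beta=1$, $\tau_0=\tau_1=\tau$, $r=0$ and $\ell_\chi=1$. The type is OO, SS or UU, and the terms orthogonal and unitary have the meaning given in the introduction. A unitary character is small if and only if $\sqrt{-1}\in K\setminus K^\tau$.

The dihedral simple modules are the self-dual ones, and we take $z_S=e_S\gamma^n$. The trace of $e_S$ on a module is the multiplicity of $S$ modulo 2. So $\Theta_m$ has entries in $\F_2$ and does not depend on $m$. In terms of a $G$-lattice $\cL$ in the representation of $\chi$, the rows of levels 1 and 0 are
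$$[\cL^\sharp/\cL]~,\qquad[\cL^\sharp/\cL]+[\cL/\cL\pi]\in\cS~.$$
For orthogonal $\chi$ both levels are essential, and the rows are $\delta_\chi$ and $\delta_\chi+d_\chi$. For unitary $\chi$ the different $\mathfrak d$ of $K/K^\tau$ is generated by the skew element $\pi-\tau\pi$. So the only essential level is $v(\mathfrak d)+1\bmod2$. Since $\cL^\vee=\cL^\sharp\mathfrak d^{-1}$, the corresponding row is $\delta_\chi$ for either parity of $v(\mathfrak d)$.

Finally, ${\bf1}_\chi\notin{\rm im}\,\Theta_m$ if and only if there is a linear relation among the rows in which the coefficients of $\delta_\chi$ and $\delta_\chi+d_\chi$ have nonzero sum. This is the same as a relation among the members of $\Sigma$ which involves $\delta_\chi$. Theorem C now follows from Theorem \ref{main}.\qed

\begin{cor}
Let $G$ be a finite $2$-group and $w=1$. Then
$$\UNil_0(\Z[G])=0~,\qquad\UNil_2(\Z[G])=\UNil_2(\Z)~,\qquad\UNil_3(\Z[G])\cong(\Z/2\oplus\Z/4)^\infty~,$$
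$$\UNil_1(\Z[G])\cong\begin{cases}0&\hbox{if all Frobenius--Schur indicators of $G$ are $1$,}\\(\Z/2\oplus\Z/4)^\infty&\hbox{if some indicator is $-1$,}\\(\Z/2)^\infty&\hbox{otherwise.}\end{cases}$$
\end{cor}
\begin{proof}
Dimensions 0 and 3 are covered by Theorem B, so let $k=1$. We have $\cS=\F_2$. For the trivial group $\Sigma$ is empty, so $\UNil_2(\Z)$ has dimension 1 in each weight. It is a direct summand of $\UNil_2(\Z[G])$. Hence it is the whole group, and all members of $\Sigma$ are zero. Complex conjugation on 2-power roots of unity is an automorphism over $\Omega$. So the non-real characters are unitary, and the real ones have $\sqrt{-1}\notin K$. The orthogonal characters for $k=1$ are those of indicator $-1$. Now apply Theorem C.
\end{proof}

The three cases occur for the dihedral group of order 8, the quaternion group of order 8 and the cyclic group $C_4$, respectively.

\begin{exa}
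Let $V=C_4*_{C_2}C_4$, $w=1$ and $k=1$. The trivial character of $C_2$ has type SS. The sign character has type OO, with $K=\Omega$, $r=0$ and a self-dual lattice. Each $\Theta_m$ is the single column with entries $1,0$. Thus $\UNil_n(V)$ is zero for all even $n$, and is $(\Z/2\oplus\Z/4)^\infty$ for all odd $n$.
\end{exa}

\end{document}
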